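\documentclass[12pt]{amsart}

\usepackage{amsthm}
\swapnumbers

\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{\Sigma}}

\begin{document}

\title{Bridge Number and Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that hyperbolic tunnel-number one knots can have arbitrarily large bridge number, with respect to both a sphere and an unknotted torus. The knots are explicit, and the lower bounds come from the mod 2 homology of a branched cover in which a meridian acts as a 3-cycle.
\end{abstract}

\maketitle

\section{Introduction}
\label{introsect}

Let $S \subset S^3$ be a Heegaard surface of genus $g$. A knot $K$ is in \textit{$b$-bridge position} with respect to $S$, where $b \geq 1$, if it meets each of the two handlebodies in $b$ arcs that are parallel into $S$ across disjoint disks. Write $b_g(K)$ for the least $b$ that can be reached by an isotopy of $K$. Thus $b_0$ is the classical bridge number and $b_1$ is the bridge number with respect to an unknotted torus. (Some authors set $b_g(K) = 0$ when $K$ lies in $S$. Such a knot can be perturbed into one-bridge position, so this does not affect any lower bound greater than one.)

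A knot with $b_1(K) = 1$ has tunnel number at most one. Moriah and Rubinstein~\cite{MR} and Morimoto, Sakuma and Yokota~\cite{MSY} found that the converse fails, the latter by means of quantum invariants. Johnson~\cite{J} then proved that there are hyperbolic tunnel-number one knots with $b_1 > 1$ and with $b_0$ as large as one likes. His argument uses the hyperbolicity of the curve complex, the quasi-convexity of disk sets, tunnel leveling and the Scharlemann--Tomova theorem on Heegaard distance.

It is now known that $b_1$ is unbounded as well. Johnson and Thompson~\cite{JT} and Minsky, Moriah and Schleimer~\cite{MMS} proved this by combining splittings of high distance with theorems of Scharlemann and Tomova. Bowman, Taylor and Zupan~\cite{BTZ} gave explicit examples, using a theorem of Baker, Gordon and Luecke~\cite{BGL} which rests on thin position and graphs of intersection.

We will give an elementary proof of Johnson's theorem in this stronger form:

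\begin{Thm}
\label{mainthm}
For each $r \geq 2$, the knot $K_r$ of Definition~\ref{knotdef} is hyperbolic, has tunnel number one, and satisfies $b_0(K_r) \geq 2r+1$ and $b_1(K_r) \geq r$. In particular, given any $N$, some hyperbolic tunnel-number one knot has $b_0 > N$ and $b_1 > \max\{N,1\}$.
\end{Thm}

A \textit{3-cycle cover} of $K$ will mean a connected, finite-sheeted cover $M \rightarrow S^3$, branched over $K$, such that a meridian of $K$ permutes three sheets cyclically and fixes the others. All homology groups and intersection numbers are taken with coefficients in $\Z/2$. Both bounds in Theorem~\ref{mainthm} come from two lemmas:

\begin{Lem}
\label{bridgelem}
If $M$ is an $n$-sheeted 3-cycle cover of $K$ then
$$\dim H_1(M) \leq 2b_g(K) + 1 + n(g-1).$$
\end{Lem}

\begin{Lem}
\label{coverlem}
For each $r \geq 1$, the knot $K_r$ has a $(2r+3)$-sheeted 3-cycle cover $M$ with $\dim H_1(M) \geq 2r$.
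\end{Lem}

When $g = 1$, the number of sheets drops out of Lemma~\ref{bridgelem}. On the other hand, the genus-two surface that comes from an unknotting tunnel lifts to a surface of genus $n+1$, which leaves room for a great deal of homology. Lemma~\ref{bridgelem} is an Euler characteristic count and Lemma~\ref{coverlem} comes down to a telescoping sum. Beyond basic topology we quote only two theorems, due to Thurston and to Morimoto and Sakuma, and they are needed only for hyperbolicity.

Several of the ingredients are old. Lifting a bridge sphere to a Heegaard surface of a branched cover goes back to Birman and Hilden~\cite{BH} and Birman~\cite{B}; see also \cite[Lemma 14]{GKS}. Lemma~\ref{bridgelem} is the same argument in arbitrary genus. As in~\cite{MMS}, our knots are images of a core of a handlebody under twists along disks. The action on homology of twists along a chain of curves is classical (see~\cite{AC}), and we deduce hyperbolicity as in~\cite{BTZ}. What appears to be new is the use of many-sheeted covers with little branching to bound $b_1$, together with the construction in Lemma~\ref{coverlem}.

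The knots are constructed in Section~\ref{knotsect}, and Section~\ref{bridgesect} contains the proof of Lemma~\ref{bridgelem}. Section~\ref{homsect} carries out the homology calculation, from which Lemma~\ref{coverlem} and Theorem~\ref{mainthm} are deduced in Section~\ref{mainsect}.

\section{Unknotting Tunnels and Disk Twists}
\label{knotsect}

An \textit{unknotting tunnel} for $K$ is an arc $\tau$ meeting $K$ in its endpoints such that the exterior of $K \cup \tau$ is a handlebody. A non-trivial knot has \textit{tunnel number one} if it has such an arc. We start from a standard tunnel for a torus knot~\cite{BRZ}. Fix $r \geq 1$ and set
$$k = 2r+1, \qquad p = k(r+1), \qquad q = (k+2)r.$$
These are chosen so that $k$ divides $p$, $k+2$ divides $q$, and $p - q = 1$.

Let $T = \R^2/\Z^2$ and write $S^3 = V_- \cup (T \times [-1,1]) \cup V_+$. Here $V_+$ is a solid torus attached along $T \times \{1\}$ whose meridian has direction $(0,1)$, and $V_-$ is a solid torus attached along $T \times \{-1\}$ whose meridian has direction $(1,0)$. Let $J \subset T = T \times \{0\}$ be a closed geodesic of direction $(p,q)$ that misses the origin. Let $O \subset T$ be a very small open round disk about the origin, and define
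$$U = (T \setminus O) \times [-1,1], \qquad W = V_- \cup (\overline{O} \times [-1,1]) \cup V_+.$$
These are genus-two handlebodies with a common boundary $\Sigma$.

Base $\pi_1(W)$ at the center of the one-handle $\overline{O} \times [-1,1]$. It is free on two loops $x$ and $y$. The loop $x$ goes up the core of the handle, once around $T \times \{1\}$ in direction $(1,0)$, and back. The loop $y$ goes down the core, once around $T \times \{-1\}$ in direction $(0,1)$, and back.

For $(s,t) = (1,0)$, $(1,1)$ or $(p,q)$, the closed geodesic through the origin with direction $(s,t)$ meets $T \setminus O$ in a single arc, since $O$ is small. The product of this arc with $[-1,1]$ is a disk $D_{s,t}$ in $U$. Sliding its two vertical sides to the core of the handle shows that $\partial D_{s,t}$ is freely homotopic in $W$ to $x^s y^{-t}$.

Cutting $U$ along $D_{p,q}$ leaves a solid torus with core $J$. Hence $U$ is a regular neighborhood of $J \cup \tau$ for an arc $\tau$ dual to $D_{p,q}$, and the exterior of $J$ is $W$ with a two-handle attached along $\partial D_{p,q}$. This gives
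$$\pi_1(S^3 \setminus J) = \langle x, y \mid x^p = y^q \rangle.$$

We will need four curves in $\Sigma$:
\begin{itemize}
\item $\mu = \partial D_{1,1}$, which represents $xy^{-1}$. Since $p - q = 1$, the knot $J$ crosses $D_{1,1}$ exactly once, so $\mu$ is a meridian of $J$.
\item $\alpha = \partial D_{1,0}$, which represents $x$.
\item $\beta = \{\frac12\} \times (\R/\Z) \times \{1\}$, which crosses $\alpha$ once and bounds a meridian disk $E$ of $V_+$. The loop $x$ meets $E$ once and $y$ misses $E$.
\item $\sigma$, the boundary of a regular neighborhood of $\alpha \cup \beta$ in $\Sigma$. It bounds a disk in $U$, made of two copies of $D_{1,0}$ joined by a band along $\beta$.
\end{itemize}
Let $t_\mu$ and $t_\sigma$ be the homeomorphisms of $U$ given by a full twist along the disks bounded by $\mu$ and $\sigma$. They restrict to Dehn twists of $\Sigma$. The direction of each twist may be chosen arbitrarily.

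\begin{Def}\label{knotdef}\textup{
Let $\phi = (t_\mu^3 \circ t_\sigma)^r : U \rightarrow U$ and let $K_r = \phi(J) \subset S^3$.
}\end{Def}

Since $U$ is a regular neighborhood of $\phi(J \cup \tau)$ and $W$ is a handlebody, $\phi(\tau)$ is an unknotting tunnel for $K_r$.

\section{Bridge Number}
\label{bridgesect}

\begin{proof}[Proof of Lemma~\ref{bridgelem}]
Let $f : M \rightarrow S^3$ be the cover, and put $K$ in $b$-bridge position with respect to a genus-$g$ Heegaard surface $S$, where $b = b_g(K)$. Let $V$ be either handlebody bounded by $S$. The arcs of $K \cap V$ are boundary parallel, so there are disks disjoint from $K$ that cut $V$ into balls, each of which misses $K$ or meets it in one unknotted arc. These disks lift to disks. Each ball is the product of an interval with a disk having at most one branch point, so its preimage is a union of balls. Thus $f^{-1}(V)$ is a disjoint union of handlebodies.

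Each component of $f^{-1}(S)$ therefore bounds a handlebody on both sides. Because $M$ is connected, there is only one component, and it is a Heegaard surface for $M$. Each of the $2b$ points of $K \cap S$ has $n-2$ preimages, so
$$\chi(f^{-1}(S)) = n(2-2g) - 4b.$$
The genus of $f^{-1}(S)$ is then $2b + 1 + n(g-1)$, and the genus of a Heegaard surface is an upper bound for $\dim H_1(M)$.
\end{proof}

\section{Homology of the Covering Surface}
\label{homsect}

Let $x$ and $y$ act on $\{1, \dots, k+2\}$ as the cycles
$$x = (1\ 2\ \cdots\ k), \qquad y = (1\ 2\ \cdots\ k+2),$$
with words read from left to right. Both $x^p$ and $y^q$ act trivially, so this is a transitive action of $\pi_1(S^3 \setminus J)$. The meridian $xy^{-1}$ fixes $1, \dots, k-1$ and permutes $k$, $k+1$, $k+2$ cyclically. We obtain a $(k+2)$-sheeted 3-cycle cover $f$ of $J$. Let $\tU$, $\tW$ and $\tS$ be the preimages of $U$, $W$ and $\Sigma$. Note that $\tW$ is connected, because $x$ and $y$ are loops in $W$.

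The permutation $xy^{-1}$ has $k$ cycles, counting fixed points, and each contains exactly one of $1, \dots, k$. Let $\mu_i$ be the component of $f^{-1}(\mu)$ corresponding to the cycle that contains $i$. Then $\mu_k$ covers $\mu$ three times and the other $\mu_i$ cover it once. The disk $D_{1,1}$ has a single branch point, so every $\mu_i$ bounds a disk in $\tU$.

For $1 \leq i \leq k+2$, let $E_i \subset \tW$ be the lift of $E$ met by the lift of $x$ that starts on sheet $i$, and let $\beta_i = \partial E_i$. We use the same symbol for a curve and its class in $H_1(\tS)$.

\begin{Lem}
\label{chainlem}
For $1 \leq i, j \leq k$ we have $\mu_i \cdot \beta_j = \delta_{ij}$. The preimage of $\sigma$ consists of curves $\sigma_1, \dots, \sigma_{k+2}$, each covering $\sigma$ once, and in $H_1(\tS)$,
$$\sigma_i = \beta_i + \beta_{i+1} \ \ (i < k), \qquad \sigma_k = \beta_k + \beta_1, \qquad \sigma_{k+1} = \sigma_{k+2} = 0.$$
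\end{Lem}

\begin{proof}
The number $\mu_i \cdot \beta_j$ is the intersection number of $\mu_i$ with $E_j$ in $\tW$, which is unchanged by a homotopy of $\mu_i$ in $\tW$. For $i < k$, the curve $\mu_i$ is homotopic to the lift of $xy^{-1}$ starting on sheet $i$. This lift meets $E_i$ once and misses the other disks. The curve $\mu_k$ is homotopic to the lift of $(xy^{-1})^3$ starting on sheet $k$, which meets only $E_k$, $E_{k+1}$ and $E_{k+2}$, once each. This proves the first statement.

Cut the regular neighborhood of $\alpha \cup \beta$ open along $\beta$. The result is a pair of pants $Q$, bounded by $\sigma$ and two copies of $\beta$. Since $\beta$ is null-homotopic in $W$, so is every loop in $Q$, and $Q$ lifts to $k+2$ copies of itself. The curve $\alpha$ runs across $Q$ from one copy of $\beta$ to the other, and it is homotopic in $W$ to $x$ by a homotopy fixing the point $\alpha \cap \beta$. Hence the lift of $Q$ that starts at $\beta_i$ ends at $\beta_j$, where $j$ is the image of $i$ under $x$. Its third boundary curve $\sigma_i$ is homologous to $\beta_i + \beta_j$.
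\end{proof}

For $1 \leq i \leq k$ put $c_{2i} = \mu_i$ and $c_{2i+1} = \sigma_i$, and extend this to a sequence $(c_j)_{j \in \Z}$ in $H_1(\tS)$ with period $2k$. The curves $\mu_i$ are pairwise disjoint, as are the $\sigma_i$. So Lemma~\ref{chainlem} shows that these classes form a closed chain:
$$c_i \cdot c_j = 1 \quad \text{if and only if} \quad j \equiv i \pm 1 \pmod{2k}.$$

The twist $t_\sigma$ of $\Sigma$ lifts to the homeomorphism $A$ of $\tS$ that twists once along each $\sigma_i$. The map $t_\mu^3$ lifts to the homeomorphism $B$ that twists once along $\mu_k$ and three times along each of the other $\mu_i$. Therefore $\Phi = (B \circ A)^r$ is a lift of $\phi|_\Sigma$.

An odd power of the twist along a curve $c$ acts on mod 2 homology by $v \mapsto v + (v \cdot c)c$. In particular, the twists along $\sigma_{k+1}$ and $\sigma_{k+2}$ act trivially, and
$$
\begin{array}{lll}
A c_i = c_{i-1} + c_i + c_{i+1}, \quad & B c_i = c_i & \quad \text{for $i$ even,} \\
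B c_i = c_{i-1} + c_i + c_{i+1}, \quad & A c_i = c_i & \quad \text{for $i$ odd.}
\end{array}
$$

\begin{Lem}
\label{twistlem}
Let $z = c_1 + \dots + c_{2k}$. If $j$ is even then $\Phi c_j = z + c_{j+k}$.
\end{Lem}

\begin{proof}
Write $u_s = c_{j-s} + c_{j-s+1} + \dots + c_{j+s}$, so that $u_0 = c_j$. If $s$ is even then $A$ adds to $u_s$ the terms $c_{i-1} + c_{i+1}$ for $i = j-s, j-s+2, \dots, j+s$. Their sum telescopes to $c_{j-s-1} + c_{j+s+1}$, so $A u_s = u_{s+1}$. In the same way, $B u_s = u_{s+1}$ if $s$ is odd. Thus $\Phi c_j = u_{2r}$. This sum has $4r+1 = 2k-1$ consecutive terms, so it consists of a full period with $c_{j+k}$ left out.
\end{proof}

\section{The Main Theorem}
\label{mainsect}

\begin{proof}[Proof of Lemma~\ref{coverlem}]
Form a closed 3-manifold $M$ from $\tU$ and $\tW$ by gluing each point $w \in \partial \tU$ to $\Phi(w) \in \partial \tW$. Map $\tU$ to $U$ by $\phi \circ f$ and map $\tW$ to $W$ by $f$. These maps fit together because $f \circ \Phi = \phi \circ f$ on $\tS$. The result is a cover $M \rightarrow S^3$ with $k + 2 = 2r+3$ sheets, branched over $\phi(J) = K_r$ in the same way that $f$ is branched over $J$. It is connected because $\tW$ is, so it is a 3-cycle cover of $K_r$.

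For $1 \leq i \leq k-1$, let $v_i = \mu_i + \mu_k = c_{2i} + c_{2k}$. These $2r$ classes are linearly independent, since $v_i \cdot \beta_j = \delta_{ij}$ for $j \leq k-1$. They vanish in $H_1(\tU)$ because each $\mu_i$ bounds a disk there. By Lemma~\ref{twistlem},
$$\Phi v_i = c_{2i+k} + c_{3k}.$$
Because $k$ is odd, both terms on the right are lifts of $\sigma$. By Lemma~\ref{chainlem} they are sums of classes $\beta_j = \partial E_j$, so $\Phi v_i$ vanishes in $H_1(\tW)$.

In the Mayer--Vietoris sequence
$$H_2(M) \longrightarrow H_1(\tS) \longrightarrow H_1(\tU) \oplus H_1(\tW),$$
the second map is $v \mapsto (v, \Phi v)$, so its kernel has dimension at least $2r$. By exactness and Poincar\'e duality, $\dim H_1(M) = \dim H_2(M) \geq 2r$.
\end{proof}

Hyperbolicity will follow from two standard results. Recall that a knot is a \textit{satellite} if its exterior contains an incompressible torus that is not boundary parallel.

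\begin{Thm}[Thurston~\cite{T}]
\label{thurstonthm}
A non-trivial knot in $S^3$ that is neither a torus knot nor a satellite is hyperbolic.
\end{Thm}

\begin{Thm}[Morimoto and Sakuma~\cite{MS}]
\label{msthm}
A satellite knot with tunnel number one has a one-bridge position with respect to an unknotted torus.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Apply Lemma~\ref{bridgelem} to the cover given by Lemma~\ref{coverlem}, for which $n = 2r+3$. Taking $g = 0$ and $g = 1$ gives
$$2r \leq 2b_0(K_r) - 2r - 2 \qquad \text{and} \qquad 2r \leq 2b_1(K_r) + 1.$$
Thus $b_0(K_r) \geq 2r+1$ and $b_1(K_r) \geq r$.

For $r \geq 2$ we have $b_1(K_r) > 1$, so $K_r$ is neither trivial nor a torus knot. It has the unknotting tunnel $\phi(\tau)$, so its tunnel number is one. By Theorem~\ref{msthm} it is not a satellite, and by Theorem~\ref{thurstonthm} it is hyperbolic. For the last statement, take $r > \max\{N,1\}$.
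\end{proof}

The distance estimates of~\cite{J} would not detect these examples. Consecutive curves in the sequence $\phi(\partial D_{p,q})$, $\phi(\mu)$, $\phi(\alpha) = \alpha$, $\sigma$ are disjoint, and $\sigma$ bounds a disk in $W$ made of two copies of $E$ joined along $\alpha$. So for every $r$, the tunnel $\phi(\tau)$ has distance at most three in the sense of~\cite{J}. Examples with large $b_1$ and distance two can be found in~\cite{BTZ}.

\begin{thebibliography}{99}

\bibitem{AC}
N.~A'Campo.
Tresses, monodromie et le groupe symplectique.
\textit{Comment. Math. Helv.}, 54:318--327, 1979.

\bibitem{BGL}
K.~L. Baker, C.~McA. Gordon, and J.~Luecke.
Bridge number and integral Dehn surgery.
\textit{Algebr. Geom. Topol.}, 16:1--40, 2016. arXiv:1303.7018.

\bibitem{B}
J.~S. Birman.
A note on the construction of simply-connected 3-manifolds as branched covering spaces of $S^3$.
\textit{Proc. Amer. Math. Soc.}, 55:440--442, 1976.

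\bibitem{BH}
J.~S. Birman and H.~M. Hilden.
Heegaard splittings of branched coverings of $S^3$.
\textit{Trans. Amer. Math. Soc.}, 213:315--352, 1975.

\bibitem{BRZ}
M.~Boileau, M.~Rost, and H.~Zieschang.
On Heegaard decompositions of torus knot exteriors and related Seifert fibre spaces.
\textit{Math. Ann.}, 279:553--581, 1988.

\bibitem{BTZ}
R.~S. Bowman, S.~Taylor, and A.~Zupan.
Bridge spectra of twisted torus knots.
\textit{Int. Math. Res. Not.}, 2015. arXiv:1403.6504.

\bibitem{GKS}
C.~Geske, A.~Kjuchukova, and J.~L. Shaneson.
Signatures of topological branched covers.
arXiv:1901.05858.

\bibitem{J}
J.~Johnson.
Bridge number and the curve complex.
arXiv:math/0603102.

\bibitem{JT}
J.~Johnson and A.~Thompson.
On tunnel number one knots that are not $(1,n)$.
\textit{J. Knot Theory Ramifications}, 20:609--615, 2011. arXiv:math/0606226.

\bibitem{MMS}
Y.~N. Minsky, Y.~Moriah, and S.~Schleimer.
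High distance knots.
\textit{Algebr. Geom. Topol.}, 7:1471--1483, 2007. arXiv:math/0607265.

\bibitem{MR}
Y.~Moriah and H.~Rubinstein.
Heegaard structures of negatively curved 3-manifolds.
\textit{Comm. Anal. Geom.}, 5:375--412, 1997.

\bibitem{MS}
K.~Morimoto and M.~Sakuma.
On unknotting tunnels for knots.
\textit{Math. Ann.}, 289:143--167, 1991.

\bibitem{MSY}
K.~Morimoto, M.~Sakuma, and Y.~Yokota.
Examples of tunnel number one knots which have the property ``$1+1=3$''.
\textit{Math. Proc. Cambridge Philos. Soc.}, 119:113--118, 1996.

\bibitem{T}
W.~P. Thurston.
Three dimensional manifolds, Kleinian groups and hyperbolic geometry.
\textit{Bull. Amer. Math. Soc. (N.S.)}, 6:357--381, 1982.

\end{thebibliography}

\end{document}
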